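\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dD}{\mathrm{d}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title[Blow-up of Hermite spectral methods for Vlasov-Poisson]{On the finite time blow-up of asymmetrically weighted Hermite spectral methods for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the classical asymmetrically weighted Hermite discretization of the Vlasov-Poisson system, with a constant scaling parameter, blows up in finite time. For any number $N\geq 2$ of modes, blow-up occurs on an open and dense set of integrable initial data, and the same is true of every linear hyperbolic moment closure. It also occurs arbitrarily close to the Maxwellian in the natural weighted $L^2$ norm and, for large $N$, for smooth positive data whose relative distance to the Maxwellian is exponentially small in $N$. For these perturbations we compute the lifespan asymptotically. It follows that discontinuous Galerkin/Hermite methods with constant scaling admit no global stability estimate independent of the mesh.
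\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are interested in an electron gas moving in one space dimension through a uniform background of ions. Its distribution function $f(t,x,v)$, with $x\in\TT=\RR/L\ZZ$ and $v\in\RR$, and the electric field $E(t,x)$ solve the Vlasov-Poisson system
\begin{equation}\label{vp}
\left\{
\begin{array}{l}
\partial_t f+v\,\partial_x f+E\,\partial_v f=0,\\[0.5em]
\partial_x E=\rho-\bar\rho,\qquad \bar E=0,\\[0.5em]
f(t=0)=f_0,
\end{array}\right.
\end{equation}
where $\rho=\int_\RR f\,\dD v$ and a bar denotes the mean value over $\TT$. Smooth and rapidly decaying data produce global classical solutions \cite{Ukai}.

Hermite expansions in velocity are among the oldest ways of solving \eqref{vp} numerically \cite{Armstrong,Joyce}. Holloway \cite{Holloway} distinguished two versions. The symmetrically weighted one preserves the $L^2$ norm, and its convergence is proved in \cite{MFD}, but it does not preserve mass, momentum and energy together. The asymmetrically weighted one is a truncation of the moment hierarchy. It preserves these three quantities (see also \cite{Kormann}), and for this reason it underlies many recent codes \cite{Camporeale,FX,Koshkarov}. However, Schumer and Holloway \cite{Schumer} found it unstable in long simulations.

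Several remedies have been studied. Funaro and Manzini \cite{FM} add artificial collisions, and Pagliantini, Delzanno and Markidis \cite{PDM} adapt the basis during the computation. Bessemoulin-Chatard and Filbet let the scaling parameter of the basis decrease in time, at a rate set by the electric field. They obtain a discontinuous Galerkin/Hermite scheme which is globally stable in a weighted $L^2$ space \cite{BCF1} and which converges \cite{BCF2}. Their bound degenerates when the scaling parameter is frozen. Dai and Despr\'es \cite{DD} and Dai \cite{Dai1,Dai2} recover stability by changing the test functions.

Less is known about the instability itself. The closest results are those of \cite{DD,Dai1}. There the electric field is prescribed and constant in space, and the truncation is shown to destroy the skew-symmetry of the force term. The truncated problem is then linear and nilpotent, so its solutions are global and grow polynomially. For the self-consistent problem, as pointed out in \cite[Section 6.2]{Koshkarov}, the lack of a stability theorem does not by itself imply that the method blows up. To our knowledge, it has remained unknown whether the classical method is globally stable in some suitable norm, or even whether its solutions exist for all time.

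In this article we answer both questions negatively, for every number $N\geq2$ of modes. We show that finite time blow-up is generic among integrable data. This is not a defect of the Hermite polynomials: it affects every linear hyperbolic closure of the moment hierarchy. We also show that blow-up occurs arbitrarily close to the Maxwellian on which the basis is built.

The cause is a quadratic self-interaction of the fastest characteristic family, whose coefficient is positive for every closure. The role of such terms in semilinear hyperbolic systems has been known since Tartar \cite{Tartar} (see also \cite{AH,BS}), and we use the flux estimates of that theory. We also borrow the normal form method \cite{Shatah}, the averaging procedure of nonlinear geometric optics \cite{JMR}, and a point selection argument similar to the doubling lemma of \cite{PQS}. The specific difficulty here is that the nonlinearity is nonlocal and the domain is periodic. All the waves keep interacting, and they must be followed over long times, around a solution about which nothing is known in the generic case.

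In Section \ref{sec:2} we describe the method and state the main results (Theorems \ref{th:generic} and \ref{th:maxw}). Section \ref{sec:3} contains a blow-up criterion and the analysis of a resonant equation. The two theorems are proved in Sections \ref{sec:4} and \ref{sec:5}, and their corollaries in Section \ref{sec:6}.

\section{Hermite spectral methods with constant scaling}\label{sec:2}

We first recall the velocity discretization. We then diagonalize it, which puts it in the same form as all other linear closures.

\subsection{Hermite spectral form}
We follow the notation of \cite{BCF2}, with a constant $\alpha>0$. Let $(H_n)_{n\geq0}$ be the orthonormal polynomials of the standard Gaussian measure, and set
\[
\mM(v)=\frac{\alpha}{\sqrt{2\pi}}\,e^{-\alpha^2v^2/2},\qquad \Psi_n(v)=H_n(\alpha v)\,\mM(v),\qquad \omega(v)=\frac{\alpha}{\mM(v)}.
\]
The $\Psi_n$ are orthogonal in $L^2(\omega\,\dD v)$. We write $L^2_\omega=L^2(\omega\,\dD x\,\dD v)$. The approximation $f_N=\sum_{n<N}C_n(t,x)\Psi_n(v)$ is defined by
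\begin{equation}\label{hermite}
\left\{
\begin{array}{l}
\displaystyle\partial_tC_n+\frac1\alpha\left(\sqrt n\,\partial_xC_{n-1}+\sqrt{n+1}\,\partial_xC_{n+1}\right)=\alpha\sqrt n\,E\,C_{n-1},\qquad 0\leq n<N,\\[0.8em]
\partial_xE=C_0-\bar C_0,\qquad \bar E=0,
\end{array}\right.
\end{equation}
with $C_{-1}=C_N=0$ and $C_n(0,x)=\int_\RR f_0(x,v)H_n(\alpha v)\,\dD v$. Throughout the paper $N\geq2$.

\subsection{Nodal form and linear closures}
The moments $\mathsf m_n=\int_\RR v^nf\,\dD v$ of a solution to \eqref{vp} satisfy $\partial_t\mathsf m_n+\partial_x\mathsf m_{n+1}=nE\,\mathsf m_{n-1}$. A \emph{linear closure} keeps the equations with $n<N$ and imposes $\mathsf m_N=\sum_{n<N}a_n\mathsf m_n$ for some constants $a_n$. The flux matrix is a companion matrix. Hence the closed system is hyperbolic if and only if $v^N-\sum_{n<N}a_nv^n$ has $N$ distinct real roots $v_1<\dots<v_N$, which we call the nodes. System \eqref{hermite} is the closure whose nodes are the zeros of $H_N(\alpha v)$.

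Define $u=(u_1,\dots,u_N)$ by $\mathsf m_n=\sum_jv_j^nu_j$ for $n<N$. The closure says that this also holds for $n=N$. So for every polynomial $q$ of degree less than $N$,
\[
\sum_jq(v_j)\,(\partial_tu_j+v_j\partial_xu_j)=E\sum_jq'(v_j)\,u_j .
\]
Let $\ell_1,\dots,\ell_N$ be the Lagrange polynomials of the nodes and $A_{ij}=\ell_i'(v_j)$. Taking $q=\ell_i$, we find the case $Q=0$ of the system
\begin{equation}\label{nodal}
\left\{
\begin{array}{l}
\partial_tu_i+v_i\,\partial_xu_i=E\,(Au)_i-(Qu)_i,\qquad 1\leq i\leq N,\\[0.5em]
\partial_xE=\rho-\bar\rho,\qquad \bar E=0,\qquad \rho=\sum_iu_i,
\end{array}\right.
\end{equation}
with data $u_i^0=\int_\RR f_0\,\ell_i\,\dD v$. We allow any constant matrix $Q$ which conserves mass and momentum, that is, $\sum_iQ_{ij}=\sum_iv_iQ_{ij}=0$. This covers the artificial collisions and time-continuous filters obtained by adding $-\nu_nC_n$ to \eqref{hermite}, with $\nu_0=\nu_1=0$. We set $\nu=Q_{NN}$ and $|Q|=\max_{i,j}|Q_{ij}|$.

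Since $\sum_i\ell_i=1$ and $\sum_iv_i\ell_i=v$, we have
\begin{equation}\label{Aid}
\sum_iA_{ij}=0,\qquad\sum_iv_iA_{ij}=1,\qquad d:=A_{NN}=\sum_{j<N}\frac1{v_N-v_j}>0 .
\end{equation}
In the Hermite case, let $w_i=\int_\RR\mM\,\ell_i\,\dD v>0$ be the Gauss weights. The equation $H_N''=\xi H_N'-NH_N$ and the exactness of the Gauss quadrature up to degree $2N-1$ give
\begin{equation}\label{Aw}
d=\frac{\alpha^2v_N}{2},\qquad (Aw)_N=\int_\RR\mM\,\ell_N'\,\dD v=\alpha^2v_Nw_N=2d\,w_N .
\end{equation}

\subsection{Discussion on the lifespan and main results}
We write $|u|=\sum_i|u_i|$ and work in $X=L^1(\TT;\RR^N)$. The field $E[u]$ associated with $u\in X$ is continuous, and $\|E[u]\|_{L^\infty}\leq\|u\|_X$.

\begin{prop}\label{prop:wp}
For $u^0\in X$, system \eqref{nodal} has a unique maximal mild solution $u\in C([0,T^*);X)$, which is smooth if $u^0$ is smooth. If $T^*<\infty$, then
\begin{equation}\label{blow}
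\int_0^{T^*}\|E(t)\|_{L^\infty}\,\dD t=+\infty .
\end{equation}
If $T<T^*(u^0)$, then $T^*>T$ for all data near $u^0$, and the solution in $C([0,T];X)$ depends continuously on these data.
\end{prop}
\begin{proof}
Free transport is a strongly continuous group of isometries of $X$, and $u\mapsto E[u]Au-Qu$ is Lipschitz on bounded sets. Picard iteration gives existence, uniqueness and continuous dependence. By the Gronwall lemma, $\|u\|_X$ and $\|u\|_{L^\infty}$ stay bounded as long as $\int\|E\|_{L^\infty}\dD t$ does. The same follows for all $C^k$ norms by induction on $k$.
\end{proof}

We say that the solution \emph{blows up} when $T^*<\infty$. Our first result concerns arbitrary closures and arbitrary data.

\begin{thm}\label{th:generic}
Consider \eqref{nodal} with any nodes $v_1<\dots<v_N$ and any $Q$ conserving mass and momentum. Let $T>0$ and
\begin{equation}\label{radius}
\varrho>\frac4d\left(\int_0^Te^{-\nu t}\,\dD t\right)^{-1}.
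\end{equation}
Then every open ball of radius $\varrho$ in $X$ contains a nonempty open set of initial data for which $T^*\leq T$. In particular, when $Q=0$, the solution blows up for all data in an open and dense subset of $X$.
\end{thm}

Our second result describes perturbations of the Maxwellian.

\begin{thm}\label{th:maxw}
Let $b$ be a smooth $1$-periodic function with zero mean. For an integer $m\geq1$, let $T_m^*$ be the lifespan of the solution to \eqref{hermite} with
\begin{equation}\label{data}
f_0(x,v)=\mM(v)\left(1+b\left(\frac{mx}{L}\right)\ell_N(v)\right).
\end{equation}
\begin{itemize}
\item[$(i)$] If $b\geq-2$, then $T_m^*/m\to+\infty$ as $m\to\infty$.
\item[$(ii)$] If $b+2$ has exactly two zeros per period, both simple, then the solution blows up for all large $m$, and
\[
\lim_{m\to\infty}\frac{T^*_m}{m}=\frac{\sigma_*}{\alpha^2\,v_N\,w_N\,L},
\]
where $\sigma_*\in(0,\infty)$ depends only on $b$. It is the blow-up time of equation \eqref{res} below.
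\end{itemize}
\end{thm}

For instance, for $b(y)=a\cos(2\pi y)$ with $a>0$, the lifespan is of order $m$ exactly when $a>2$. We draw three consequences for the Hermite method \eqref{hermite}.

\begin{cor}\label{cor:all}
There is a residual set of data $f_0\in L^1(\TT;L^2(\omega\,\dD v))$ for which the solution to \eqref{hermite} blows up for every $N\geq2$.
\end{cor}

\begin{cor}\label{cor:maxw}
For every $N\geq2$ and $\eps>0$, there is a smooth $f_0$ with $\|f_0-\mM\|_{L^2_\omega}<\eps$ for which the solution to \eqref{hermite} blows up. If $N$ exceeds an absolute constant, $f_0$ can moreover be chosen positive, with
\[
|f_0(x,v)-\mM(v)|\leq e^{-N/3}\,\mM(v)\qquad\text{on }\TT\times\RR .
\]
\end{cor}

\begin{cor}\label{cor:dg}
Let $f_0\in L^2_\omega$ be such that the solution to \eqref{hermite} has a lifespan $T^*\leq T<\infty$. Let $(f_h,E_h)$ be the discontinuous Galerkin/Hermite approximation of \cite{BCF2} with constant $\alpha$, degree $k\geq1$ and mesh size $h$, starting from the orthogonal projection of $f_0$. Let $T_h$ be its lifespan. Then
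\[
\lim_{h\to0}\ \sup_{t<\min(T,T_h)}\|E_h(t)\|_{L^\infty}=+\infty ,
\]
and the same holds for any fixed norm of $f_h$ which controls $\|f_h\|_{L^2(\dD x\,\dD v)}$.
\end{cor}

We comment on these statements before proving them.

\begin{itemize}
\item The mechanism is the following. If only $u_N$ is excited then, in the frame moving at speed $v_N$, we expect $\partial_tu_N\approx d\,E\,u_N$ and $\partial_xE\approx u_N$. This gives the Riccati equation $\partial_tE\approx d\,E^2/2$. By \eqref{Aid}, no choice of nodes removes this term.

\item In \cite{BCF1,BCF2} the scaling solves $\alpha'=-\frac\gamma2\max(1,\|E_h\|_{L^\infty}^2)\,\alpha^3$, and $\|f_h(t)\|_{L^2_\omega}\leq e^{t/4\gamma}\|f_h(0)\|_{L^2_\omega}$ with the time-dependent weight. Corollaries \ref{cor:maxw} and \ref{cor:dg} show that for $\gamma=0$ there is no such bound, whatever the growth allowed in time and however small the perturbation is in $L^2_\omega$. The assumption $\gamma>0$ is therefore necessary.

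\item When $Q=0$, any datum is within distance $\eps$ of data with lifespan at most $5/(d\eps)$. This order is optimal, since Picard iteration gives $T^*\gtrsim1/\eps$ when $\|u^0\|_X\leq\eps$. When $\nu>0$, every ball of radius larger than $4\nu/d$ still contains blow-up data. Thus linear collisions and filters do not restore global existence.

\item Data depending on one space variable, and Maxwellian in the transverse velocities, reduce the multi-dimensional Hermite method to \eqref{hermite}. Hence that method also blows up in every dimension.

\item The perturbations in Theorem \ref{th:generic} are concentrated and change sign. Those in Corollary \ref{cor:maxw} oscillate at a frequency depending on $N$, and we do not claim that their derivatives are small. The results say nothing against convergence as $N\to\infty$ for a fixed smooth datum on a fixed time interval.
\end{itemize}

\section{Preliminary results}\label{sec:3}

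From now on, all functions are written in the frame $y=x-v_Nt$ and are viewed as periodic functions of $y\in\RR$. We set $c_i=v_N-v_i$ and $c=c_1$, so that $0<c_i\leq c$ for $i<N$.

\subsection{Elimination of the fastest component}
Let $J=\sum_iv_iu_i$. By \eqref{Aid}, we have $\partial_t\rho+\partial_xJ=0$ in the original frame, and $\frac{\dD}{\dD t}\bar J=\overline{E\rho}=0$. This holds for smooth solutions, and extends to all solutions by continuity. Hence the quantities
\[
\bar\rho,\qquad \kappa=\bar J-v_N\bar\rho=-\sum_{i<N}c_i\bar u_i,\qquad\lambda=|Q|+|\bar\rho|^{1/2}+|\kappa|^{1/2}
\]
do not depend on time. We introduce the unknown $z=(z_i)_{i<N}$ by
\begin{equation}\label{defz}
z_i=c_iu_i+g_i(E),\qquad g_i(E)=\tfrac12A_{iN}E^2-Q_{iN}E .
\end{equation}

\begin{lem}\label{lem:Ez}
Smooth solutions to \eqref{nodal} satisfy
\begin{align}
\partial_tE&=\frac d2E^2-\nu E+\kappa+\sum_{i<N}z_i,\label{eqE}\\
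(\partial_t-c_i\partial_y)z_i&=F_i(E,z),\qquad i<N,\label{eqz}
\end{align}
where $F$ is a polynomial, affine in $z$, whose coefficients depend on the solution only through $\bar\rho$ and $\kappa$. With $C$ depending only on the nodes,
\begin{equation}\label{boundF}
|F(E,z)|\leq C(\lambda+|E|)\,|z|+C(\lambda+|E|)^3 .
\end{equation}
\end{lem}
\begin{proof}
In the original frame $\partial_tE=\bar J-J$. In the moving frame this becomes $\partial_tE=\kappa+\sum_{i<N}c_iu_i$. Since $\sum_{i<N}g_i(E)=-dE^2/2+\nu E$, we obtain \eqref{eqE}.

Next we substitute $u_N=\partial_yE+\bar\rho-\sum_{j<N}u_j$ in the equation for $u_i$. This creates the term $g_i'(E)\partial_yE$, which cancels in the equation for $z_i$. What remains is
\begin{equation}\label{Fi}
F_i=g_i'(E)\,(c_i\bar\rho+\partial_tE)+c_i\sum_{j<N}\big[(A_{ij}-A_{iN})E-(Q_{ij}-Q_{iN})\big]u_j .
\end{equation}
We conclude by expressing $\partial_tE$ and $u_j$ through \eqref{eqE} and \eqref{defz}.
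\end{proof}

In \eqref{eqE}--\eqref{eqz}, no derivative appears in the right hand sides, and information only travels to the left. We shall use the following flux estimate. Let $\zeta=(\zeta_i)_{i<N}$ be a smooth solution to $(\partial_t-c_i\partial_y)\zeta_i=S_i$, and let $y+ct\leq y'$. Integrating $(\partial_t-c_i\partial_y)|\zeta_i|\leq|S_i|$ over the trapezoid $\Delta=\{(s,\xi):0\leq s\leq t,\ y\leq\xi\leq y'-cs\}$ gives
\begin{equation}\label{flux}
\int_y^{y'-ct}|\zeta(t,\xi)|\,\dD\xi+\int_0^t\sum_{i<N}c_i|\zeta_i(s,y)|\,\dD s\leq\int_y^{y'}|\zeta(0,\xi)|\,\dD\xi+\iint_\Delta|S| .
\end{equation}

\subsection{A blow-up criterion}
We now prove that a high and narrow peak of the electric field leads to blow-up. Nothing is assumed on the left of the peak, and nothing is assumed on its derivatives.

\begin{prop}\label{prop:crit}
There are $\delta\in(0,1)$ and $R\geq1$, depending only on the nodes, with the following property. Let $u$ be a solution to \eqref{nodal}, and let $t_0<T^*$, $y_0\in\RR$ and $M>\lambda/\delta$. Assume that at time $t_0$,
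\begin{itemize}
\item[$(a)$] $E(y_0)>M/2$, and $-\delta M<E<2M$ on $[y_0,y_0+R/M]$;
\item[$(b)$] $E<\delta M$ on $[y_0+\delta/M,y_0+R/M]$;
\item[$(c)$] $\displaystyle\int_{y_0}^{y_0+R/M}\sum_{i<N}|u_i|\,\dD y<\delta M$.
\end{itemize}
Then $T^*\leq t_0+R/M$.
\end{prop}

\begin{proof}
Suppose that $T^*>t_0+R/M$. This inequality and all the assumptions are open conditions on $u(t_0)\in X$, so we may assume that $u$ is smooth. We translate, multiply $t$ and $y$ by $M$, divide $E$ and $Q$ by $M$, and divide $u$ by $M^2$. This reduces the proof to $t_0=y_0=0$, $M=1$ and $\lambda<\delta$. We fix
\[
\mu=32/d,\qquad T_0=3\mu,\qquad R=1+(1+c)T_0 .
\]
We shall choose $K$ large, and then $\delta\leq\min(1/3,\mu/K)$ small. The constants $C$ depend only on the nodes, not on $K$ or $\delta$. By \eqref{defz} and the assumptions,
\begin{equation}\label{z0}
\int_0^R|z(0,y)|\,\dD y\leq C\delta .
\end{equation}

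\emph{Step 1: the region ahead of the peak.} For $t\leq T_0$, let $Y(t)$ be the maximum of $|E|$ on $\{(s,y):0\leq s\leq t,\ \delta\leq y\leq R-cs\}$. Then $Y(0)\leq\delta$. As long as $Y\leq1$, \eqref{boundF} gives $|F|\leq C(|z|+\delta+Y^3)$ in this region. By \eqref{flux}, \eqref{z0} and the Gronwall lemma, the integrals of $|z|$ over its horizontal and vertical segments are at most $C(\delta+Y^3)$. Integrating \eqref{eqE} in time then gives $Y\leq C(\delta+Y^2)$. For small $\delta$, it follows by continuity that $Y(T_0)\leq C\delta$. In particular,
\begin{equation}\label{inflow}
\int_0^{T_0}|z(t,\delta)|\,\dD t\leq C\delta .
\end{equation}

\emph{Step 2: selection of a point.} Let $(t_*,y_*)$ minimize
\[
t-Ky+\frac{\mu}{|E(t,y)|}\in(-\infty,+\infty]
\]
over $[0,T_0]\times[0,\delta]$, and let $\tau$ be the minimum. Evaluating at the origin shows that $\tau<2\mu$. Set $E_*=|E(t_*,y_*)|$ and $s_*=\mu/E_*$. Then $t_*+s_*=\tau+Ky_*<3\mu$. Hence $E_*>1/3$, and $t^\sharp:=t_*+s_*/2$ is smaller than $T_0$.

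Let $s(y)=s_*/2+K(y-y_*)$. On the rectangle $[0,t^\sharp]\times[y_*,\delta]$ we have $\tau+Ky-t=s(y)+t^\sharp-t\in(0,3\mu]$. By minimality, and since $\lambda\leq1/3$,
\begin{equation}\label{barrier}
\max\big(\lambda,|E(t,y)|\big)\leq\frac{\mu}{s(y)+t^\sharp-t}\qquad\text{on this rectangle.}
\end{equation}

\emph{Step 3: the flux through $y=y_*$.} Let $P(y)=\int_0^{t^\sharp}\sum_{i<N}c_i|z_i(t,y)|\,\dD t$. We integrate $(\partial_t-c_i\partial_y)|z_i|\leq|F_i|$ in time and use \eqref{boundF} and \eqref{barrier}. For almost every $y\in[y_*,\delta]$, this gives
\[
-P'(y)\leq|z(0,y)|+C_1\left(\frac{P(y)}{s(y)}+\frac1{s(y)^2}\right),
\]
with $C_1$ depending only on the nodes. Take $K\geq2C_1$ and $\theta=C_1/K\leq1/2$. Since $s'=K$, we have $-(s^\theta P)'\leq s^\theta|z(0,y)|+C_1s^{\theta-2}$. Integrating from $y_*$ to $\delta$, and using \eqref{z0} and \eqref{inflow}, we get
\[
\left(\frac{s_*}2\right)^\theta P(y_*)\leq C\delta\,(3\mu)^\theta+\frac{2C_1}{K}\left(\frac{s_*}2\right)^{\theta-1}.
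\]
As $6\mu/s_*=6E_*>1$, it follows that
\begin{equation}\label{Pstar}
\int_0^{t^\sharp}|z(t,y_*)|\,\dD t\leq C\left(\delta+\frac1K\right)E_* .
\end{equation}

\emph{Step 4: the Riccati inequality.} By \eqref{eqE}, we have $\partial_tE\geq\frac d4E^2-C\delta^2-|z|$. We choose $K$ large and $\delta$ small, and use \eqref{Pstar} and $E_*>1/3$. For $0\leq t'\leq t\leq t^\sharp$, we obtain
\[
E(t,y_*)\geq E(t',y_*)+\frac d4\int_{t'}^tE(t'',y_*)^2\,\dD t''-\frac{E_*}4 .
\]
With $t'=0$ this gives $E(t_*,y_*)\geq-\delta-E_*/4>-E_*$, so that $E(t_*,y_*)=E_*$. With $t'=t_*$ it gives $E(\cdot,y_*)\geq3E_*/4$ on $[t_*,t^\sharp]$, and then
\[
E(t^\sharp,y_*)\geq\frac34E_*+\frac d4\cdot\frac9{16}E_*^2\cdot\frac{s_*}2=3E_* .
\]
But \eqref{barrier} gives $E(t^\sharp,y_*)\leq2E_*$, which is a contradiction.
\end{proof}

\subsection{The resonant equation}
The slow dynamics of the data \eqref{data} will be governed by the following equation for $p(\sigma,y)$, with $y\in\RR/\ZZ$:
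\begin{equation}\label{res}
\partial_\sigma p=\mE\,p,\qquad\partial_y\mE=p-1,\qquad\int_0^1\mE\,\dD y=0,\qquad p(0)=p_0:=1+\frac b2 .
\end{equation}
For every $k$, this is an ordinary differential equation on the $C^k$ functions with mean one. It has a maximal smooth solution on an interval $[0,\sigma_*)$, and $\mE$ is unbounded if $\sigma_*<\infty$. We set $\mE^*(\sigma)=\max_y\mE(\sigma,y)$ and $I_\vt=(-\vt^3,\vt^3)+\ZZ$.

\begin{lem}\label{lem:res}
If $p_0\geq0$, then $\sigma_*=\infty$. Assume instead that $p_0<0$ on $(0,y_1)$ and $p_0>0$ on $(y_1,1)$, the zeros $0$ and $y_1$ being simple. Then $\sigma_*<\infty$, and $\mE^*(\sigma)\to+\infty$ as $\sigma\to\sigma_*$. Moreover, for every $\vt\in(0,1/2)$ and all $\sigma$ close enough to $\sigma_*$,
\begin{equation}\label{narrow}
(\mE^*)'\geq\frac14(\mE^*)^2\ \text{ a.e.},\qquad\mE\geq-\frac\vt4\mE^*\ \text{ on }\RR,\qquad\mE\leq\frac\vt4\mE^*\ \text{ outside }I_\vt .
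\end{equation}
\end{lem}

\begin{proof}
Let $\psi(\sigma,y)=\int_0^\sigma\mE\,\dD\sigma'$. Then
\begin{equation}\label{psi}
p=p_0\,e^\psi,\qquad\int_0^1\psi\,\dD y=0,\qquad\partial_y\psi=p_0\int_0^\sigma e^\psi\,\dD\sigma'-\sigma .
\end{equation}
If $p_0\geq0$, then $|\mE|\leq\|p\|_{L^1}=1$ and the solution is global. We turn to the second case, with constants depending on $p_0$.

\emph{Step 1: an a priori bound.} Define
\[
n(\sigma,y)=\int_0^y|p|\,\dD\xi\quad\text{if }0<y\leq y_1,\qquad n(\sigma,y)=\int_y^1p\,\dD\xi\quad\text{if }y_1<y<1 .
\]
For $\xi$ in the interval of integration, the equation $\partial_y\mE=p-1$ gives $\mE(\xi)\geq\mE(y)-1+\big|\int_y^\xi p\,\big|$ in both cases. Multiplying by $|p(\xi)|$ and integrating, we get $\partial_\sigma n\geq(\mE(y)-1)\,n+n^2/2$. This means that $\partial_\sigma(e^{\psi-\sigma}/n)\leq-e^{\psi-\sigma}/2$. Hence, for $0\leq\Sigma<\sigma_*$,
\begin{equation}\label{apriori}
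\int_\Sigma^{\sigma_*}e^{\psi(\sigma,y)-(\sigma-\Sigma)}\,\dD\sigma\leq\frac{2\,e^{\psi(\Sigma,y)}}{n(\Sigma,y)} .
\end{equation}

\emph{Step 2: blow-up.} Suppose that $\sigma_*=\infty$, and let $\Sigma\geq1$. On $(0,y_1)$ we have $\partial_y\psi(\Sigma,\cdot)\leq-\Sigma$ by \eqref{psi}. Keeping only $\xi\leq y/2$ in the definition of $n$, we find
\[
n(\Sigma,y)\geq C^{-1}\,y^2\,e^{\Sigma y/2}\,e^{\psi(\Sigma,y)},\qquad0<y<y_1 .
\]
On $(y_1,1)$ we have $\partial_y\psi(\Sigma,\cdot)\geq-\Sigma$ and $p_0(\xi)\geq C^{-1}(\xi-y_1)(1-\xi)$. Keeping only $\xi\leq y+(1-y)/(2\Sigma)$, we find
\[
n(\Sigma,y)\geq C^{-1}\,(1-y)^3\,\Sigma^{-2}\,e^{\psi(\Sigma,y)},\qquad y_1<y<1 .
\]
By the Jensen inequality and \eqref{apriori}, $\int_\Sigma^{\Sigma+1}\psi\,\dD\sigma\leq1+\log\big(2e^{\psi(\Sigma,y)}/n(\Sigma,y)\big)$. We integrate in $y$ and recall that $\psi$ has zero mean. This gives $0\leq C+2\log\Sigma-\Sigma y_1^2/4$, which is false for large $\Sigma$. Therefore $\sigma_*<\infty$.

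\emph{Step 3: concentration.} Let $\langle y\rangle=\min(y,1-y)$. We have $n(0,y)\geq C^{-1}\langle y\rangle^2$ and $|p_0|\leq C\langle y\rangle$. So \eqref{psi} and \eqref{apriori} with $\Sigma=0$ give $|\partial_y\psi|\leq C/\langle y\rangle$, uniformly in $\sigma<\sigma_*$. Since $\log\langle y\rangle$ is integrable and $\psi$ has zero mean, we deduce $|\psi|\leq C|\log\langle y\rangle|$. Thus, for every small $\theta>0$, $\partial_y\mE$ is bounded on $[0,\sigma_*)\times[\theta,1-\theta]$.

Let $\mE_1=\mE(\sigma,y_1)$. Then $\mE\leq\mE_1+C_\theta$ on $[\theta,1-\theta]$, and the sign of $p$ shows that $\mE\geq\mE_1-1$ everywhere. Since $\mE$ has zero mean, we get $\mE_1\leq1$ and $0\leq(1-2\theta)(\mE_1+C_\theta)+2\theta\mE^*$. With a new constant $C_\theta$, this yields
\begin{equation}\label{conc}
\mE\geq-C_\theta-4\theta\mE^*\ \text{ on }\RR,\qquad\mE\leq C_\theta\ \text{ on }[\theta,1-\theta].
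\end{equation}
In particular $\|\mE\|_{L^\infty}\leq C+\mE^*$, so that $\mE^*$ is unbounded.

Finally, integrating $\partial_\sigma\partial_y\mE=\mE\,\partial_y\mE+\mE$ in $y$ gives
\[
\partial_\sigma\mE=\frac12\mE^2+\phi-\frac12\int_0^1\mE^2\,\dD y,
\]
where $\phi$ is the primitive of $\mE$ with zero mean. We have $|\phi|\leq C+\mE^*$. By \eqref{conc} with a fixed $\theta\leq1/100$, we also have $\int\mE^2\,\dD y\leq(\mE^*)^2/4$ when $\mE^*$ is large. Evaluating at a maximum point, we obtain $(\mE^*)'\geq(\mE^*)^2/4$ almost everywhere, as soon as $\mE^*$ exceeds some constant. Hence $\mE^*\to+\infty$. The last two inequalities in \eqref{narrow} follow from \eqref{conc} with $\theta<\min(\vt^3,\vt/32)$.
\end{proof}

\section{Proof of Theorem \ref{th:generic}}\label{sec:4}

Consider a ball of radius $\varrho$. By \eqref{radius}, we can choose $a$ such that
\begin{equation}\label{choicea}
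2a<\varrho,\qquad\frac{ad}2\int_0^Te^{-\nu t}\,\dD t>1 .
\end{equation}
If $T^*\leq T$ on the concentric ball of radius $\varrho-2a$, there is nothing to prove. Otherwise, by Proposition \ref{prop:wp}, this smaller ball contains a smooth datum $\tilde u^0$ with lifespan larger than $T$. We denote the corresponding solution by $(\tilde u,\tilde E,\tilde z)$. We shall add to it a narrow pulse in the fastest component.

\subsection{Position of the pulse}
The solution $\tilde u$ amplifies or damps a pulse placed at $y$ by the factor
\[
G(t,y)=\exp\left(\int_0^t\big(d\,\tilde E(s,y)-\nu\big)\,\dD s\right).
\]
We have no information on the size of $\tilde E$, but it has zero mean. By the Jensen inequality, the mean value of $G(t,\cdot)$ is therefore at least $e^{-\nu t}$. By \eqref{choicea}, there is a point $y_0$ such that
\begin{equation}\label{goodpoint}
\frac{ad}2\int_0^TG(t,y_0)\,\dD t>1 .
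\end{equation}

Let $\chi$ be a smooth function supported in $[-1,1]$, nondecreasing on $[-1,0]$ and nonincreasing on $[0,1]$, with $\chi(0)=1$. For small $\eps>0$, let $\chi_\eps$ be the $L$-periodic extension of $\chi((y-y_0)/\eps)$. We define
\[
u_i^0=\tilde u_i^0\quad(i<N),\qquad u_N^0=\tilde u_N^0+a\,\chi_\eps' .
\]
Then $\|u^0-\tilde u^0\|_X=2a$, so $u^0$ lies in the original ball. The constants $\bar\rho$ and $\kappa$ are unchanged, and $E(0)=\tilde E(0)+a\chi_\eps-a\bar\chi_\eps$.

We expect $E-\tilde E$ to be close to the solution of
\[
\partial_tr=\frac d2r^2+(d\,\tilde E-\nu)\,r,\qquad r(0)=a\chi_\eps,
\]
which is
\begin{equation}\label{rexplicit}
r(t,y)=\frac{a\chi_\eps(y)\,G(t,y)}{1-\frac{ad}2\chi_\eps(y)\int_0^tG(s,y)\,\dD s}.
\end{equation}
The function $r(\cdot,y_0)$ does not depend on $\eps$. By \eqref{goodpoint}, it tends to $+\infty$ at some time $t_b<T$. We fix $M>a$ so large that, with norms taken on $[0,T]\times\TT$,
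\begin{equation}\label{choiceM}
\lambda+\|\tilde E\|_{L^\infty}+\frac RM\|\tilde u\|_{L^\infty}<\frac{\delta M}2,\qquad\frac RM<\min\left(\frac L2,\,T-t_b\right).
\end{equation}
Let $t_1<t_b$ be the first time at which $r(t_1,y_0)=M$. By \eqref{rexplicit} and the continuity of $G$, for small $\eps$ the function $r$ is defined on $[0,t_1]$, and
\begin{equation}\label{boundr}
0\leq r\leq\frac{5M}4,\qquad r=0\quad\text{outside }[y_0-\eps,y_0+\eps]+L\ZZ .
\end{equation}

\subsection{Error estimate}
In the rest of this section, $C$ may depend on $\tilde u$, $a$ and $M$, but not on $\eps$. Let $q=E-\tilde E-r$ and $\zeta=z-\tilde z$. Initially $\|q\|_{L^\infty}+\|\zeta\|_{L^1}\leq C\eps$. By Lemma \ref{lem:Ez},
\[
\partial_tq=\left(d\,\tilde E+d\,r-\nu+\frac d2q\right)q+\sum_{i<N}\zeta_i,\qquad(\partial_t-c_i\partial_y)\zeta_i=F_i(E,z)-F_i(\tilde E,\tilde z).
\]
Consider times $t\leq t_1$ up to which the solution exists and $\|q\|_{L^\infty}\leq1$. Then $E$ is bounded. Since $F$ is affine in $z$ and $\tilde z$ is bounded,
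\[
|F(E,z)-F(\tilde E,\tilde z)|\leq C\,(|\zeta|+|q|+r).
\]
We apply \eqref{flux} with $y'=y+L+cT$, and use the periodicity and $\|r\|_{L^1}\leq C\eps$. This gives
\[
\|\zeta(t)\|_{L^1}+\sup_y\int_0^t|\zeta(s,y)|\,\dD s\leq C\eps+C\int_0^t\big(\|\zeta\|_{L^1}+\|q\|_{L^\infty}\big)\,\dD s .
\]
By the equation for $q$, the same bound holds for $\|q(t)\|_{L^\infty}$. The Gronwall lemma yields
\begin{equation}\label{errorq}
\|q(t)\|_{L^\infty}+\|\zeta(t)\|_{L^1}\leq C\eps .
\end{equation}
For small $\eps$, a continuity argument and \eqref{blow} show that $T^*>t_1$ and that \eqref{errorq} holds on $[0,t_1]$. By \eqref{defz}, we also have $\|u_i-\tilde u_i\|_{L^1}\leq C\eps$ for $i<N$.

\subsection{Conclusion}
By \eqref{choiceM}, \eqref{boundr} and \eqref{errorq}, the assumptions of Proposition \ref{prop:crit} hold at $(t_1,y_0)$ when $\eps$ is small. They are strict inequalities, so by Proposition \ref{prop:wp} they also hold for all data in a neighborhood of $u^0$. For these data, $T^*\leq t_1+R/M<T$.

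When $Q=0$, condition \eqref{radius} reads $\varrho>4/(dT)$, and any $\varrho>0$ is allowed for large $T$. Hence the interior of the set $\{T^*<\infty\}$ is dense in $X$. \qed

\section{Proof of Theorem \ref{th:maxw}}\label{sec:5}

Here $Q=0$ and the nodes are those of the Hermite method. By Gauss quadrature, the datum \eqref{data} corresponds to $u_i^0=w_i$ for $i<N$ and $u_N^0=w_N(1+b(mx/L))$. The solution has period $L/m$. We divide $t$ and $x$ by $L/m$, multiply $E$ by $L/m$, and multiply $u$ by
\[
\eta=(L/m)^2 .
\]
Keeping the same notation, we obtain \eqref{nodal} on $\RR/\ZZ$ with the small data
\[
u_i^0=\eta\,w_i\quad(i<N),\qquad u_N^0=\eta\,w_N(1+b).
\]
We introduce the slow time $\sigma=2d\,w_N\eta\,t$. By \eqref{Aw}, it equals $\alpha^2v_Nw_NL/m$ times the original time. In view of Lemma \ref{lem:res}, both parts of the theorem amount to
\begin{equation}\label{goal}
\lim_{\eta\to0}2d\,w_N\eta\,T^*=\sigma_* ,
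\end{equation}
where $T^*$ is the rescaled lifespan.

Averaging describes the solution while $E=O(\eta)$, whereas Proposition \ref{prop:crit} requires a peak of height of order one. The main point is to bridge this gap.

\subsection{Averaging}

\begin{lem}\label{lem:avg}
Let $\sigma_1<\sigma_*$. For small $\eta$, the solution exists for $0\leq\sigma\leq\sigma_1$, and on this interval
\begin{equation}\label{avg}
\|E-2w_N\eta\,\mE\|_{L^\infty}+\sum_{i<N}\|u_i-\eta w_i\|_{L^\infty}\leq C(\sigma_1)\,\eta^2 .
\end{equation}
\end{lem}
\begin{proof}
In the variables $U=u/\eta$ and $s=\eta t$, the system reads
\[
\partial_sU_i-\frac{c_i}\eta\,\partial_yU_i=E[U]\,(AU)_i,\qquad\text{with }c_N=0 .
\]
Let $U_i^0=w_i$ for $i<N$ and $U_N^0=w_N(2p-1)$, so that $E[U^0]=2w_N\mE$. By \eqref{Aw}, we have $(AU^0)_N=2d\,w_Np$. Hence \eqref{res} says that $U^0$ solves the $N$-th equation.

For $i<N$, the function $E[U^0](AU^0)_i$ is a linear combination of $\mE$ and $\mE\,\partial_y\mE$, so it has zero mean. We can thus find smooth periodic functions $U_i^1$ with $-c_i\partial_yU_i^1=E[U^0](AU^0)_i$. We set $U^1_N=0$. Then $U^0+\eta U^1$ satisfies the equations and the initial condition up to $O(\eta)$ in $L^\infty$. Integrating along characteristics, the difference $W=U-U^0-\eta U^1$ obeys
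\[
\|W(s)\|_{L^\infty}\leq C\eta+C\int_0^s\big(\|W\|_{L^\infty}+\|W\|_{L^\infty}^2\big)\,\dD s' .
\]
The Gronwall lemma and a continuity argument give $W=O(\eta)$.
\end{proof}

This proves the lower bound in \eqref{goal}, and therefore part $(i)$. For part $(ii)$, we translate $b$ so that $p_0$ is as in the second case of Lemma \ref{lem:res}.

\subsection{Response of the slower components}
In the rest of this section, $C$ depends only on $N$ and $\alpha$. We have $\bar\rho=\eta$ and $\kappa=-\eta\sum_{i<N}c_iw_i$. With $\hat z_i=z_i-\eta c_iw_i$, formulas \eqref{eqE} and \eqref{Fi} give
\[
\partial_tE=\frac d2E^2+\sum_{i<N}\hat z_i,\qquad\big|F_i-\eta\,c_i(Aw)_i\,E\big|\leq C|E|\,(|\hat z|+E^2).
\]
To remove the linear term, let $\Phi$ be the primitive of $E$ with zero mean, and set
\[
\zeta_i=\hat z_i+\eta\,(Aw)_i\,\Phi .
\]
Since $\|\Phi\|_{L^\infty}\leq\|E\|_{L^\infty}$ and $\|\partial_t\Phi\|_{L^\infty}\leq\|\partial_tE\|_{L^\infty}$, we get
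\begin{align}
\left|\partial_tE-\frac d2E^2\right|&\leq C\big(\|\zeta\|_{L^\infty}+\eta\|E\|_{L^\infty}\big),\label{E2}\\
|(\partial_t-c_i\partial_y)\zeta_i|&\leq C|E|^3+C\,(|E|+\eta)\big(\|\zeta\|_{L^\infty}+\eta\|E\|_{L^\infty}\big)+C\eta\|E\|_{L^\infty}^2 .\label{zeta2}
\end{align}
We set $\Lambda=2R$, with $R$ given by Proposition \ref{prop:crit}. The next lemma shows that $\zeta$ is small compared with $\|E\|_{L^\infty}^2$ while $E$ has a narrow growing peak.

\begin{lem}\label{lem:zeta}
Let $\vt>0$ be small enough, depending only on $N$ and $\alpha$. Let $B$ be a Lipschitz function on an interval $[t_0,t_1]\subset[0,T^*)$, on which
\[
\frac{\eta}{\vt^3}\leq B\leq2\Lambda,\qquad B'\geq\frac d8B^2,\qquad|E|\leq B\ \text{ on }\RR,\qquad|E|\leq\vt B\ \text{ outside }I_\vt .
\]
Then, for $t\in[t_0,t_1]$,
\[
\|\zeta(t)\|_{L^\infty}\leq C\,\|\zeta(t_0)\|_{L^\infty}\,\frac{B(t)}{B(t_0)}+C\vt^3B(t)^2 .
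\]
\end{lem}
\begin{proof}
Let $Z(t)=\sup_{t_0\leq s\leq t}\|\zeta(s)\|_{L^\infty}$. By \eqref{zeta2},
\[
|(\partial_t-c_i\partial_y)\zeta_i|\leq C\,(\mathbf 1_{I_\vt}+\vt)\,BZ+C\,(\mathbf 1_{I_\vt}+\vt^3)\,B^3 .
\]
A characteristic of speed $-c_i$ enters $I_\vt$ once in each time interval of length $1/c_i$, and stays there for a time $2\vt^3/c_i$. Hence, for any nondecreasing function $g\geq0$, the integral of $g\,\mathbf 1_{I_\vt}$ along this characteristic from $t_0$ to $t$ is at most $C\vt^3\big(g(t)+\int_{t_0}^tg\big)$. Applying this to $g=BZ+B^3$, we get
\[
Z(t)\leq CZ(t_0)+C\vt^3\,(BZ+B^3)(t)+C\int_{t_0}^t\big(\vt BZ+\vt^3B^3\big)\,\dD s .
\]
We now use $B\leq2\Lambda$ and $B\leq8B'/(dB)$. For small $\vt$, we obtain
\[
Z(t)\leq CZ(t_0)+C\vt^3B(t)^2+\int_{t_0}^t\frac{B'}B\,Z\,\dD s ,
\]
and the Gronwall lemma gives the result.
\end{proof}

\subsection{Growth of the peak}
We fix $\vt$ small, depending only on $N$ and $\alpha$. By Lemma \ref{lem:res}, there is $\sigma_0<\sigma_*$ such that \eqref{narrow} holds and $w_N\mE^*\geq\vt^{-3}$ on $[\sigma_0,\sigma_*)$. We then take $\sigma_1\in(\sigma_0,\sigma_*)$ close to $\sigma_*$, and finally $\eta$ small depending on $\sigma_1$. Let $t_0$ and $t_1$ be the times corresponding to $\sigma_0$ and $\sigma_1$, and let $M(t)=\max_yE(t,y)$.

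By \eqref{narrow} and \eqref{avg}, Lemma \ref{lem:zeta} applies on $[t_0,t_1]$ with $B=4w_N\eta\,\mE^*$. By \eqref{avg} on $[0,\sigma_0]$, we have $\|\zeta(t_0)\|_{L^\infty}\leq C(\sigma_0)\eta^2$. Therefore
\[
\|\zeta(t_1)\|_{L^\infty}\leq C'(\sigma_0)\,\eta^2\mE^*(\sigma_1)+C\vt^3\eta^2\mE^*(\sigma_1)^2 .
\]
Since $\mE^*\to+\infty$, the second term dominates when $\sigma_1$ is close to $\sigma_*$. Moreover $M(t_1)=2w_N\eta\,\mE^*(\sigma_1)+O(\eta^2)$. So at time $t_1$,
\begin{equation}\label{start}
\frac\eta{\vt^3}<M<\Lambda,\quad\|\zeta\|_{L^\infty}\leq C\vt^3M^2,\quad E\geq-\frac\vt2M\ \text{ on }\RR,\quad E\leq\frac\vt2M\ \text{ outside }I_\vt .
\end{equation}

Let $t_2$ be the supremum of the times $t\in[t_1,T^*)$ such that, on $[t_1,t]$,
\begin{equation}\label{boot}
\frac\eta{\vt^3}\leq M\leq\Lambda,\quad\|\zeta\|_{L^\infty}\leq\vt^2M^2,\quad E\geq-\vt M\ \text{ on }\RR,\quad E\leq\vt M\ \text{ outside }I_\vt .
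\end{equation}
On $[t_1,t_2)$, estimate \eqref{E2} gives
\begin{equation}\label{ric}
\left|\partial_tE-\frac d2E^2\right|\leq C\vt^2M^2 .
\end{equation}
Evaluating at a maximum point, we find $M'\geq dM^2/4$ almost everywhere. Thus $M$ increases, and
\begin{equation}\label{duration}
t_2-t_1\leq\frac4{d\,M(t_1)} .
\end{equation}
Since $E$ is bounded, \eqref{blow} shows that $t_2<T^*$.

We now improve \eqref{boot}. Lemma \ref{lem:zeta} on $[t_1,t_2]$ with $B=2M$, together with \eqref{start}, gives $\|\zeta\|_{L^\infty}\leq C\vt^3M^2$. By \eqref{ric} and \eqref{boot}, we have $\partial_tE\geq-C\vt^2M'$ everywhere, and $\partial_tE\leq C\vt^2M'$ outside $I_\vt$. Integrating from $t_1$, we get
\[
E\geq-\left(\frac\vt2+C\vt^2\right)M\ \text{ on }\RR,\qquad E\leq\left(\frac\vt2+C\vt^2\right)M\ \text{ outside }I_\vt .
\]
For small $\vt$, all the inequalities in \eqref{boot} are therefore strict at $t_2$, except possibly $M\leq\Lambda$. Hence $M(t_2)=\Lambda$.

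\subsection{Conclusion}
We apply Proposition \ref{prop:crit} at time $t_2$, with $M=\Lambda$ and with a maximum point $y_0\in(-\vt^3,\vt^3)$ of $E(t_2,\cdot)$. Recall that $R/\Lambda=1/2$. For small $\vt$, the interval $[y_0+\delta/\Lambda,y_0+1/2]$ does not meet $I_\vt$, so $(a)$ and $(b)$ follow from \eqref{boot}. For $i<N$ we have $|u_i|\leq C(\eta+|\zeta|+E^2)$, whose integral over a period is at most $C\vt^2$. This gives $(c)$. Finally $\lambda\leq C\sqrt\eta<\delta\Lambda$.

We conclude that $T^*\leq t_2+1/2$. With \eqref{duration}, this gives
\[
\limsup_{\eta\to0}\,2d\,w_N\eta\,T^*\leq\sigma_1+\frac4{\mE^*(\sigma_1)} .
\]
Letting $\sigma_1\to\sigma_*$ completes the proof of \eqref{goal}. \qed

\section{Proof of the corollaries}\label{sec:6}

\begin{proof}[Proof of Corollary \ref{cor:all}]
For each $N$, the map $f_0\mapsto u^0$ from $L^1(\TT;L^2(\omega\,\dD v))$ to $X$ is linear, continuous and onto, hence open. The preimage of the open dense set of Theorem \ref{th:generic} is therefore open and dense. We take the intersection over all $N\geq2$.
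\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maxw}]
Let $\chi$ be as in Section \ref{sec:4}, and strictly monotone on each side of $0$ within its support. For small $\theta>0$, let $b$ be the $1$-periodic function equal to $3\theta\int\chi-3\chi(y/\theta)$ on $[-1/2,1/2]$. We may choose $\chi$ with $\chi'\neq0$ where $0<\chi<1$. Then $b$ satisfies the assumption of Theorem \ref{th:maxw} $(ii)$, $|b|\leq3$, and $\|b\|_{L^2(0,1)}\to0$ as $\theta\to0$. For the datum \eqref{data},
\[
\|f_0-\mM\|_{L^2_\omega}^2=\alpha L\,w_N\|b\|_{L^2(0,1)}^2,
\]
which does not depend on $m$. This proves the first statement.

For the second one, we replace $\ell_N$ by a bounded function with the same first $N$ moments. Let $\xi=\alpha v$, $\xi_i=\alpha v_i$, and
\[
\beta_N(v)=\sqrt2\,w_N\,e^{-\xi^2/2}\sum_{n<N}H_n(\sqrt2\,\xi_N)\,H_n(\sqrt2\,\xi).
\]
Changing variable to $\sqrt2\,\xi$ and using orthonormality, we see that
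\[
\int_\RR\mM\,\beta_N\,q\,\dD v=w_N\,q(v_N)=\int_\RR\mM\,\ell_N\,q\,\dD v
\]
for every polynomial $q$ of degree less than $N$. Hence $f_0=\mM\,(1+b(mx/L)\beta_N)$ yields the same solution to \eqref{hermite} as \eqref{data}. It also tends to $\mM$ in $L^2_\omega$ as $\theta\to0$, uniformly in $m$.

To bound $\beta_N$ we use three classical facts:
\begin{itemize}
\item Cram\'er's inequality $|H_n(\xi)|\leq2e^{\xi^2/4}$ \cite[22.14.17]{AS};
\item the bound $\xi_N\leq2\sqrt N$ and the asymptotics $\xi_{N-1}\sim2\sqrt N$ \cite[Section 6.32]{Szego};
\item the Chebyshev-Markov-Stieltjes inequality \cite[Theorem 3.41.1]{Szego}, by which $w_N$ is at most the Gaussian measure of $(\xi_{N-1},\infty)$.
\end{itemize}
The last two give $w_N\leq e^{-(2-o(1))N}$. For $n<N$, the zeros of $H_n$ are symmetric and lie in $(-\xi_N,\xi_N)$, so that
\[
0<H_n(\sqrt2\,\xi_N)\leq\frac{(\sqrt2\,\xi_N)^n}{\sqrt{n!}}\leq\frac{(8N)^{N/2}}{\sqrt{N!}}\leq(8e)^{N/2}\leq e^{1.54N}.
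\]
Therefore $\|\beta_N\|_{L^\infty}\leq2\sqrt2\,N\,e^{-(0.46-o(1))N}$, which is smaller than $e^{-N/3}/3$ for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dg}]
Let $C_{h,n}$ be the modes of $f_h$. We use two properties of the scheme \cite[Section 2]{BCF2}. First, its transport part does not increase $\sum_n\|C_{h,n}\|_{L^2}^2$. Second, the interface terms cancel for a continuous piecewise linear test function $\varphi_h$, so that
\begin{equation}\label{weak}
\frac{\dD}{\dD t}\int_\TT C_{h,n}\varphi_h\,\dD x=\frac1\alpha\int_\TT\big(\sqrt n\,C_{h,n-1}+\sqrt{n+1}\,C_{h,n+1}\big)\varphi_h'\,\dD x+\alpha\sqrt n\int_\TT E_hC_{h,n-1}\varphi_h\,\dD x .
\end{equation}

Suppose that the supremum of $\|E_h\|_{L^\infty}$ stays bounded along a sequence $h\to0$. By the first property and the Gronwall lemma, $T_h>T$ and the modes are bounded in $L^\infty(0,T;L^2)$. We take for $\varphi_h$ the interpolant of a smooth function. By \eqref{weak} and the Ascoli theorem, along a subsequence, $C_{h,n}(t)$ converges weakly in $L^2$ to some $C_n(t)$ for every $t\in[0,T]$. By the Poisson equation, $E_h(t)$ then converges uniformly in $x$.

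Passing to the limit in \eqref{weak}, we obtain a weak solution to \eqref{hermite} in $L^\infty(0,T;L^2)$ with the given initial datum. Its source term is bounded in $L^2$, so by the Duhamel formula it is a mild solution, continuous on $[0,T]$. Thus $T^*>T$, which is a contradiction. The last statement follows from $\|E_h\|_{L^\infty}\leq C_N\|f_h\|_{L^2(\dD x\,\dD v)}$.
\end{proof}

\section{Conclusion \& Perspectives}

We have shown that the instability of the asymmetrically weighted Hermite method goes as far as finite time blow-up. The blow-up is generic in $L^1$, it occurs arbitrarily close to the Maxwellian, and it is not removed by the conservation laws or by linear filtering. Since it affects all linear hyperbolic closures, a globally stable method must leave this class, for instance through a basis that depends on the solution as in \cite{BCF1,BCF2}, or through different test functions as in \cite{DD,Dai1}.

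Several questions remain open. We do not know whether blow-up occurs for data close to the Maxwellian in high Sobolev norms, or whether it is generic among nonnegative data. On a fixed spatial mesh, we have only shown that the solution becomes arbitrarily large if the mesh is fine enough. Finally, since $w_N$ is exponentially small, the times in Theorem \ref{th:maxw} are very long for large $N$. It would be interesting to know whether strongly nonlinear flows, such as the two-stream instability, trigger the same mechanism in a time polynomial in $N$.

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun.
\newblock {\em Handbook of Mathematical Functions}.
\newblock National Bureau of Standards, 1964.

\bibitem{AH}
D.~Aregba-Driollet and B.~Hanouzet.
\newblock Cauchy problem for one-dimensional semilinear hyperbolic systems: global existence, blow up.
\newblock {\em J. Differential Equations}, 125:1--26, 1996.

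\bibitem{Armstrong}
T.~P. Armstrong.
\newblock Numerical studies of the nonlinear Vlasov equation.
\newblock {\em Phys. Fluids}, 10(6):1269--1280, 1967.

\bibitem{BCF1}
M.~Bessemoulin-Chatard and F.~Filbet.
\newblock On the stability of conservative discontinuous Galerkin/Hermite spectral methods for the Vlasov-Poisson system.
\newblock {\em J. Comput. Phys.}, 451:110881, 2022.

\bibitem{BCF2}
M.~Bessemoulin-Chatard and F.~Filbet.
\newblock On the convergence of discontinuous Galerkin/Hermite spectral methods for the Vlasov-Poisson system.
\newblock {\em SIAM J. Numer. Anal.}, 61, 2023. arXiv:2208.12503.

\bibitem{BS}
R.~Bianchini and G.~Staffilani.
\newblock Revisitation of a Tartar's result on a semilinear hyperbolic system with null condition.
\newblock arXiv:2001.03688, 2020.

\bibitem{Camporeale}
E.~Camporeale, G.~L. Delzanno, B.~Bergen, and J.~Moulton.
\newblock On the velocity space discretization for the Vlasov-Poisson system: comparison between implicit Hermite spectral and Particle-in-Cell methods.
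\newblock {\em Comput. Phys. Commun.}, 198:47--58, 2016.

\bibitem{Dai1}
R.~Dai.
\newblock Galerkin method for asymmetrically-weighted Hermite approximations applied to the Vlasov-Poisson system.
\newblock arXiv:2607.28409, 2026.

\bibitem{Dai2}
R.~Dai.
\newblock On the convergence of Fourier/Hermite spectral methods with polynomial weights in velocity for the Vlasov-Poisson system.
\newblock arXiv:2608.09827, 2026.

\bibitem{DD}
R.~Dai and B.~Despr\'es.
\newblock On the quadratic stability of asymmetric Hermite basis with application to plasma physics with oscillating electric field.
\newblock arXiv:2405.07811, 2024.

\bibitem{FX}
F.~Filbet and T.~Xiong.
\newblock Conservative discontinuous Galerkin/Hermite spectral method for the Vlasov-Poisson system.
\newblock {\em Commun. Appl. Math. Comput.}, 4, 2022. arXiv:2004.02685.

\bibitem{FM}
D.~Funaro and G.~Manzini.
\newblock Stability and conservation properties of Hermite-based approximations of the Vlasov-Poisson system.
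\newblock {\em J. Sci. Comput.}, 88:29, 2021.

\bibitem{Holloway}
J.~P. Holloway.
\newblock Spectral velocity discretizations for the Vlasov-Maxwell equations.
\newblock {\em Transport Theory Statist. Phys.}, 25(1):1--32, 1996.

\bibitem{JMR}
J.-L. Joly, G.~M\'etivier, and J.~Rauch.
\newblock Resonant one dimensional nonlinear geometric optics.
\newblock {\em J. Funct. Anal.}, 114:106--231, 1993.

\bibitem{Joyce}
G.~Joyce, G.~Knorr, and H.~K. Meier.
\newblock Numerical integration methods of the Vlasov equation.
\newblock {\em J. Comput. Phys.}, 8(1):53--63, 1971.

\bibitem{Kormann}
K.~Kormann and A.~Yurova.
\newblock A generalized Fourier-Hermite method for the Vlasov-Poisson system.
\newblock {\em BIT Numer. Math.}, 61, 2021.

\bibitem{Koshkarov}
O.~Koshkarov, G.~Manzini, G.~L. Delzanno, C.~Pagliantini, and V.~Roytershteyn.
\newblock The multi-dimensional Hermite-discontinuous Galerkin method for the Vlasov-Maxwell equations.
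\newblock {\em Comput. Phys. Commun.}, 264:107866, 2021. arXiv:2004.12010.

\bibitem{MFD}
G.~Manzini, D.~Funaro, and G.~L. Delzanno.
\newblock Convergence of spectral discretizations of the Vlasov-Poisson system.
\newblock {\em SIAM J. Numer. Anal.}, 55(5):2312--2335, 2017.

\bibitem{PDM}
C.~Pagliantini, G.~L. Delzanno, and S.~Markidis.
\newblock Physics-based adaptivity of a spectral method for the Vlasov-Poisson equations based on the asymmetrically-weighted Hermite expansion in velocity space.
\newblock {\em J. Comput. Phys.}, 488:112252, 2023.

\bibitem{PQS}
P.~Pol\'a\v{c}ik, P.~Quittner, and P.~Souplet.
\newblock Singularity and decay estimates in superlinear problems via Liouville-type theorems, I.
\newblock {\em Duke Math. J.}, 139:555--579, 2007.

\bibitem{Schumer}
J.~W. Schumer and J.~P. Holloway.
\newblock Vlasov simulations using velocity-scaled Hermite representations.
\newblock {\em J. Comput. Phys.}, 144(2):626--661, 1998.

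\bibitem{Shatah}
J.~Shatah.
\newblock Normal forms and quadratic nonlinear Klein-Gordon equations.
\newblock {\em Comm. Pure Appl. Math.}, 38:685--696, 1985.

\bibitem{Szego}
G.~Szeg\H{o}.
\newblock {\em Orthogonal Polynomials}.
\newblock American Mathematical Society, fourth edition, 1975.

\bibitem{Tartar}
L.~Tartar.
\newblock Some existence theorems for semilinear hyperbolic systems in one space variable.
\newblock MRC Technical Summary Report, University of Wisconsin, Madison, 1980.

\bibitem{Ukai}
S.~Ukai and T.~Okabe.
\newblock On classical solutions in the large in time of two-dimensional Vlasov's equation.
\newblock {\em Osaka J. Math.}, 15(2):245--261, 1978.

\end{thebibliography}
\end{document}
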